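\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Steady Propagation of an Ultra-Short Electromagnetic Pulse\\
in an Inhomogeneously Broadened Stark Medium}

\bigskip
\textbf{ABSTRACT}
\end{center}

A two-level medium with a permanent dipole moment and a sharp resonance line carries exponential and algebraic steady pulses. We remove the sharp line assumption. If the line fills one or several intervals, however narrow, we prove that no steady pulse of finite area exists at any velocity, with or without the unidirectional approximation. Moreover, every exponentially localized pulse loses energy in such a medium. For a narrow line we find the loss of the sharp line pulses in closed form. The result does not extend to all discrete lines: we prove that a narrow doublet carries new steady pulses with two humps.

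\medskip
\textit{PACS}: 42.65.Tg, 42.50.Md

\textit{Keywords}: ultra-short pulses, permanent dipole moment, inhomogeneous broadening, self-induced transparency, steady state pulse.

\section{Introduction}

A pulse shorter than the relaxation times of a resonant medium can cross it without loss, because its trailing edge takes back the energy absorbed from its leading edge. This is the \emph{self-induced transparency} of McCall and Hahn \cite{MH}. It does not require identical molecules. The same hyperbolic secant pulse returns molecules of every resonance frequency to the ground state, so it survives any \emph{inhomogeneous broadening} of the line. This remains true for half-cycle pulses, both for the total and for the reduced Maxwell-Bloch equations \cite{BA,EGCB}.

These results assume that the dipole operator has no diagonal elements. In a \emph{Stark medium} it has them, and the field shifts the resonance frequency. For a sharp line, the reduced equations of this medium were shown to be integrable by Agrotis, Ercolani, Glasgow and Moloney \cite{AEGM}. Caputo and Maimistov \cite{CM} gave a zero-curvature representation and found steady pulses with exponential and with algebraic decay. Later work, still for a sharp line, treated the total Maxwell-Bloch equations \cite{MC}, the numerical evolution of pulses \cite{El}, and breather-like and higher rational solutions \cite{Us}. A special integrable reduction of the broadened equations was constructed in \cite{GAE,Ag}.

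Here we consider the direct extension of the model of \cite{CM}: all molecules have the same dipole matrix, and their frequencies have an arbitrary distribution. We show that the sharp line assumption of \cite{CM} cannot be dropped. \emph{For a line that fills finitely many intervals, steady pulses exist if and only if the permanent dipole moment vanishes.} No smallness of the dipole moment or of the line width is assumed, and no ansatz is made for the pulse.

Section 2 describes the model. In section 3 we find an obstruction to transparency at low frequencies, which applies to all exponentially localized pulses. Sections 4 and 5 exclude steady pulses, including algebraic ones. We compute the absorption by a narrow line in section 6 and construct steady pulses for a doublet in section 7.

\section{The model and the principal equations}

We use the dimensionless variables of \cite{CM}. These are the retarded time $\tau$, the distance $\zeta$, the field $q=2d_{12}E/\hbar\omega_0$ and the parameter $\mu=(d_{11}-d_{22})/2d_{12}$. The Bloch vector of a molecule of frequency $\omega\omega_0$ obeys
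\begin{equation}
r_1'=-(\omega+\mu q)r_2,\qquad r_2'=(\omega+\mu q)r_1+qr_3,\qquad r_3'=-qr_2, \label{bloch}
\end{equation}
where a prime means $\partial/\partial\tau$. In vector form $r'=(\omega e_3+qD)\times r$ with $D=(-1,0,\mu)$. We put
\[
\kappa=\sqrt{1+\mu^2},\qquad r_+=r_1+ir_2,\qquad U=1+r_3,\qquad X=r_1-\mu U,
\]
so that $X'=-\omega r_2$. The line shape is a probability measure $\nu$ on $\omega>0$ with finite mean. Its closed support is $K$, and brackets denote averages over $\nu$. The unidirectional field equation is
\begin{equation}
q_{,\zeta}=-\av{X}'=\av{\omega r_2}. \label{field}
\end{equation}

By a \emph{pulse} we mean a real, continuous, integrable function $q(\tau)\not\equiv0$. The molecules start in the ground state, $r\to-e_3$ as $\tau\to-\infty$. This determines $r(\tau,\omega)$ uniquely and continuously in $\omega$. Since rotations preserve lengths,
\begin{equation}
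|r|=1,\qquad 2U=|r+e_3|^2,\qquad |r+e_3|\le\int_{-\infty}^\tau|q|\,ds. \label{basic}
\end{equation}
The limit $U(+\infty,\omega)$ exists and is continuous in $\omega$. If it vanishes, we call the pulse \emph{transparent} at $\omega$. From $(q^2/2)_{,\zeta}=-\av{\omega U}'$, the energy lost by the pulse per unit length is
\[
W=\av{\omega U(+\infty,\omega)}.
\]

Equations (\ref{bloch}) are invariant under the reflection $(q(\tau),r(\tau))\mapsto(q(-\tau),\sigma r(-\tau))$, where $\sigma=\mathrm{diag}(1,-1,1)$. Let $\tilde r$ be the response to the reflected pulse $q(-\tau)$, starting from the ground state. Then transparency at $\omega$ is equivalent to
\begin{equation}
r(0,\omega)=\sigma\tilde r(0,\omega). \label{match}
\end{equation}

A \emph{steady pulse} depends only on $\tau-\beta\zeta$, which we denote again by $\tau$. It is a pulse for which
\begin{equation}
\beta q=\av{X}. \label{steady}
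\end{equation}
The second order wave equation leads to the same relation for a wave of velocity $V$, with $\beta$ proportional to $c^2/V^2-1$. Our results therefore hold also for the total Maxwell-Bloch equations.

Two cases are known. For $\mu=0$, any $\nu$ and any $k>0$, there is the steady pulse $q=2k\,\mathrm{sech}\,k\tau$, with $\beta=\av{\omega/(\omega^2+k^2)}$. For the sharp line $\omega=1$, the pulses of \cite{CM} are
\begin{equation}
q_k=\frac{2k^2}{\sqrt{\mu^2+\kappa^2k^2}\cosh k\tau+\mu}\quad(k>0),\qquad
q_0=\frac{4|\mu|}{\kappa^2+\mu^2\tau^2}\quad(\mu<0), \label{cm}
\end{equation}
with
\begin{equation}
\beta=(1+k^2)^{-1},\qquad U=\beta q^2/2,\qquad r_1=\beta q+\mu U,\qquad r_2=-\beta q'. \label{cmr}
\end{equation}
The opposite polarity is obtained by changing the signs of $q,\mu,r_1,r_2$. From now on $\mu\neq0$.

\section{The loss of transparency at low frequencies}

In this section $q$ is any pulse, and the field equation is not used. We compute the response of a molecule as $\omega\to+0$.

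Let $\Phi=\int_{-\infty}^\tau q\,ds$ and $\Theta=\kappa\Phi$, and let $\mathcal R(\Theta)$ be the rotation by $\Theta$ about $D$. The vector $y=\mathcal R(-\Theta)r$ obeys $y'=\omega n\times y$, where $n=\mathcal R(-\Theta)e_3$ has the components
\[
n_1=-\frac{\mu}{\kappa^2}(1-\cos\Theta),\qquad n_2=-\frac{\sin\Theta}{\kappa},\qquad n_3=1-\frac{1-\cos\Theta}{\kappa^2}.
\]
Put $T=1/\omega$, $F=\int_{-\infty}^{-T}|q|\,d\tau$ and
\[
I=\int_{-\infty}^0|q|\min(1,\omega^2\tau^2)\,d\tau,\qquad
J=\frac{\omega}{\kappa^2}\int_{-T}^0(1-\cos\Theta)\cos\omega\tau\,d\tau .
\]
Then $F\le I\to0$ and $J\ge0$.

First take $\tau\le-T$. We have $r_+'=i\omega r_+-iq+iq(\mu r_++U)$, and by (\ref{basic}) the last term contributes $O(F^2)$ to $r_+$. Also $y_+=r_++i\Phi+O(F^2)$. Hence
\begin{equation}
\mathrm{Im}\left(e^{i}y_+(-T)\right)=\int_{-\infty}^{-T}q\,(\cos1-\cos\omega\tau)\,d\tau+O(F^2). \label{outer}
\end{equation}

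On $[-T,0]$ we have $|y+e_3|\le\epsilon$, where $\epsilon=2F+\omega\int_{-T}^0|\Phi|\,d\tau\to0$. We integrate
\[
(e^{-i\omega\tau}y_+)'=i\omega e^{-i\omega\tau}\left[(n_3-1)y_+-y_3n_+\right]
\]
and take the imaginary part:
\begin{align*}
y_2(0)=\mathrm{Im}\left(e^{i}y_+(-T)\right)+\omega\int_{-T}^0\big[&(n_3-1)\,\mathrm{Re}(e^{-i\omega\tau}y_+)\\
&-y_3(n_1\cos\omega\tau+n_2\sin\omega\tau)\big]d\tau .
\end{align*}
Since $\cos\omega\tau>1/2$, the terms with $n_1$ and $n_3-1$ give $-\mu J+O(\epsilon J)$. In the remaining term we replace $-y_3n_2$ by $-\Phi$. The error is at most
\[
C\omega^2\int_{-T}^0|\tau\Phi|\,(\epsilon^2+\Phi^2)\,d\tau=o(I+\omega).
\]
Indeed $\omega^2\int_{-T}^0|\tau\Phi|\,d\tau\le I/2$, the function $\Phi$ is small outside a bounded interval, and a bounded interval contributes $O(\omega^2)$. Integration by parts gives
\[
-\omega\int_{-T}^0\Phi\sin\omega\tau\,d\tau=(1-\cos1)\Phi(-T)+\int_{-T}^0q\,(1-\cos\omega\tau)\,d\tau .
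\]
Adding (\ref{outer}), we obtain
\begin{equation}
y_2(0)=\int_{-\infty}^0q\,(1-\cos\omega\tau)\,d\tau-\mu J+o(I+J+\omega). \label{half}
\end{equation}

Suppose that the pulse is transparent at frequencies tending to $+0$. Since $\sigma\mathcal R(\Theta)\sigma=\mathcal R(-\Theta)$, condition (\ref{match}) reads $y(0)=\mathcal R(-\Theta(+\infty))\sigma\tilde y(0)$. Both $y(0)$ and $\tilde y(0)$ tend to $-e_3$, so $\Theta(+\infty)$ is a multiple of $2\pi$. Therefore $y_2(0)+\tilde y_2(0)=0$.

Add (\ref{half}) for the pulse and for its reflection, and let $I$ and $J$ now denote the sums of the two contributions. As $q\not\equiv0$, we have $J\ge c\omega$ with $c>0$. Thus at the transparent frequencies
\begin{equation}
\int_{-\infty}^{\infty}q\,(1-\cos\omega\tau)\,d\tau-\mu J=o(I+J). \label{obstr}
\end{equation}

If $\int|\tau q|\,d\tau<\infty$, then $I=o(\omega)$ by dominated convergence. The integral in (\ref{obstr}) is at most $2I$ in modulus, so $\mu J=o(J)$, which is impossible.

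If $\mu q\le0$ everywhere, the two terms on the left of (\ref{obstr}) have the same sign. Hence $\int|q|(1-\cos\omega\tau)\,d\tau=o(I)$. Suppose this holds for all small $\omega$, and average over $\lambda<\omega<2\lambda$. The average of $1-\cos\omega\tau$ is at least $c\min(1,\lambda^2\tau^2)$, while $I(\omega)\le4I(\lambda)$. We get $I(\lambda)=o(I(\lambda))$, which is again impossible. We have proved the following.

\medskip\noindent
\textbf{Lemma.} \emph{If $\int|\tau q|\,d\tau<\infty$ or $\mu q\le0$, there is no interval $0<\omega<\omega_1$ on which the pulse is transparent.}
\medskip

To pass from low frequencies to the actual line we use analyticity. The variable $w=r_+/(1-r_3)$ satisfies the Riccati equation $w'=i\omega w+\frac i2q(w^2+2\mu w-1)$, that is,
\begin{equation}
w(\tau)=\frac i2\int_{-\infty}^\tau e^{i\omega(\tau-s)}q\,(w^2+2\mu w-1)\,ds. \label{ric}
\end{equation}
Let $|q|\le Ce^{-a|\tau|}$ with $a>0$. For $|\mathrm{Im}\,\omega|<a/2$ and $\tau\le-R$, with $R$ large, the right side is a contraction on the functions with $|w|\le1$. Thus $w(-R,\omega)$ is holomorphic in $\omega$, and $r(0,\omega)$ is real analytic. The same holds for $\tilde r$. So (\ref{match}) holds either for all real $\omega$ or on a discrete set, and the Lemma excludes the first possibility.

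\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\mu\ne0$. The frequencies at which an exponentially decaying pulse is transparent have no finite accumulation point. If $K$ has a finite accumulation point, then $W>0$ for every such pulse.}
\medskip

This applies in particular to the exponentially localized multi-soliton and breather-like pulses of the sharp line model.

\section{Steady state solutions for a broadened line}

Let $q$ be a steady pulse. We make no assumption on its rate of decay.

By (\ref{bloch}), $\av{\omega U}'=q\av{X}'$. If $\beta=0$, this gives $U=0$ and then $q=0$. Hence $\beta\ne0$ and
\begin{equation}
\beta q'=-\av{\omega r_2},\qquad \beta q^2=2\av{\omega U}. \label{energy}
\end{equation}
So $\beta>0$. Since $r_2^2\le2U$, we have $|q'|\le C|q|$, and $q$ has no zeros. As $q$ is integrable and $q'$ is bounded, $q\to0$ at $+\infty$. By (\ref{energy}), \emph{the pulse is transparent on all of $K$}. Its reflection is then also a steady pulse, so it suffices to study the tail $\tau\to-\infty$.

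With $Y=r_2$, equations (\ref{bloch}) give
\begin{equation}
X'=-\omega Y,\qquad Y'=\omega X-q+N,\qquad N=\mu qX+(\mu\omega+\kappa^2q)U. \label{xy}
\end{equation}
Put $m_j=\av{\omega^{-j}}\le\infty$. We compare $\beta$ with the static susceptibility $m_1$.

\emph{The case $\beta<m_1$.} There is a unique $k>0$ such that $\beta=\av{e}$, where $e=\omega/(\omega^2+k^2)$. Let $P_k=\av{X/(\omega^2+k^2)}$. From (\ref{steady}) and (\ref{xy}),
\[
P_k''-k^2P_k=-\av{eN}=o(|q|),\qquad \tau\to-\infty .
\]
Here we used that $e$ is bounded, that $X,U\to0$ uniformly in $\omega$, and that $\av{\omega U}=O(q^2)$. Next, $X^2\le(2+o(1))U$ gives $\av{\omega X^2}\le(\beta+o(1))q^2$. With $M=\av{e/(\omega^2+k^2)}>0$ we have
\[
0\le\av{\omega(X-qe)^2}=\av{\omega X^2}-\beta q^2+2k^2qP_k-k^2Mq^2 .
\]
Hence $qP_k\ge(M/2-o(1))q^2$, so $|q|\le C|P_k|$ and $P_k''=(k^2+o(1))P_k$. As $P_k\to0$, the maximum principle gives $|P_k|\le Ce^{k\tau/2}$ in the tail. The pulse therefore decays exponentially at both ends. By Theorem 1, $K$ has no finite accumulation point.

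\emph{The case $\beta\ge m_1$.} Now $m_1$ is finite. Using $r_1^2+r_2^2+U^2=2U$, (\ref{steady}) and (\ref{energy}), we find the exact identity
\begin{equation}
\left\langle\omega\left[(r_1-q/\omega)^2+r_2^2+U^2\right]\right\rangle=(m_1-\beta)q^2-2\mu q\av{U}. \label{star}
\end{equation}
It shows that $\mu q<0$ everywhere.

Let $S=\sup_\omega U$, which tends to zero as $\tau\to-\infty$. The frequencies below $\delta$ have measure at most $m_1\delta$, so
\[
\av{U}\le Sm_1\delta+\beta q^2/(2\delta).
\]
The choice $\delta=|q|/\sqrt S$ gives $\av U=o(|q|)$. If $\beta>m_1$, the right side of (\ref{star}) is then negative in the tail, which is impossible.

There remains the single value $\beta=m_1$, which for a sharp line belongs to the algebraic pulse $q_0$. If $K$ contains an interval $(0,\omega_1)$, it is excluded by the Lemma, because $\mu q<0$. If $K$ stays away from zero, we must continue the transparency from $K$ to low frequencies without exponential decay.

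\section{The algebraic pulses}

Let $\beta=m_1$ and $K\subset[\omega_*,\infty)$ with $\omega_*>0$. We will show that the tail of $q$ extends analytically to a sector of complex $\tau$. The sign $\lesssim$ denotes an inequality up to a constant independent of $\tau$ and of the large parameter $R$ used below.

For complex $z=(X,Y)$ put
\[
|z|=|X|+|Y|,\qquad \|z\|^2=\av{\omega(|X|^2+|Y|^2)},\qquad |z|_\infty=\mathop{\mathrm{ess\,sup}}_{\nu}\,\omega|z| .
\]
Let $H$ be the Hilbert space with norm $\|\cdot\|$. Then $q=\av X/\beta$ is a bounded functional on $H$, and $\|z\|\lesssim|z|_\infty$. In the tail, $U$ is the small root of $2U=(X+\mu U)^2+Y^2+U^2$. This root is holomorphic in $z$ and equals $(X^2+Y^2)/2+O(|z|^3)$. Thus (\ref{xy}) becomes
\[
z'=\mathcal Az+(0,N(z)),\qquad \mathcal Az=(-\omega Y,\ \omega X-\av X/\beta),
\]
with
\begin{equation}
|N|\lesssim|q||z|+\omega|z|^2,\qquad \|\delta N\|\lesssim|z|_\infty\|\delta z\|. \label{Nest}
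\end{equation}
Here $\delta$ denotes the difference for two small arguments, and a norm of $z$ stands for the larger of its two values.

\emph{Separation of the slow mode.} Define
\[
P=\frac{\av{X/\omega^2}}{m_3},\qquad Q=-\frac{\av{Y/\omega}}{m_3},\qquad
z=\left(\frac P\omega,-\frac Q{\omega^2}\right)+z^\perp .
\]
The operator $\mathcal A$ is a bounded perturbation of a skew-adjoint one, so it generates a group. This group preserves the subspace $P=Q=0$ and the form $\|(X-q/\omega,Y)\|^2$. On that subspace $q=-\av{(X-q/\omega)/\omega^2}/m_3$, so the form is equivalent to $\|z\|^2$. Hence $e^{s\mathcal A}$ is uniformly bounded there for real $s$.

The equations split into $P'=Q$, $Q'=-\av{N/\omega}/m_3$ and
\[
(z^\perp)'=\mathcal Az^\perp+(0,N^\perp),\qquad N^\perp=N-\frac{\av{N/\omega}}{m_3\omega^2}.
\]
The quadratic part of $\av{N/\omega}$ is $\mu q\av{X/\omega}+\frac\mu2\av{X^2+Y^2}$. It is a bounded form on $H$, equal to $\frac32\mu m_2P^2$ at $z=(P/\omega,0)$. Therefore
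\begin{equation}
P''=\frac{6P^2}{A}+g,\qquad A=-\frac{4m_3}{\mu m_2}, \label{P}
\end{equation}
where, with $\tilde z=z-(P/\omega,0)$,
\begin{equation}
\begin{aligned}
|g|&\lesssim\|z\|\,\|\tilde z\|+\|z\|^2\,\mathrm{ess\,sup}_\nu|z|,\\
|\delta g|&\lesssim\|z\|\,\|\delta\tilde z\|+\|\tilde z\|\,\|\delta z\|+\|z\|\,|z|_\infty\|\delta z\| .
\end{aligned} \label{gest}
\end{equation}

\emph{The real tail.} For our pulse $\av U\lesssim q^2$. By (\ref{star}), the quantities $P-q$, $P'$, $q'$ and $\|\tilde z\|$ are all $O(|q|^{3/2})$. Then (\ref{basic}) and (\ref{gest}) give $g=o(P^2)$.

Both $P$ and $P'$ tend to zero, and $P$ has the sign of $A$ because $\mu q<0$. Integration of (\ref{P}) gives $P'^2=(4/A+o(1))P^3$, so $P\sim A/\tau^2$. Now (\ref{basic}) gives $\sup|z|\lesssim|\tau|^{-1}$, whence $g=O(|\tau|^{-5})$ and $P'^2=4A^{-1}P^3(1+O(|\tau|^{-1}))$. For $p=P-A/\tau^2$ it follows that
\begin{equation}
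|p|+|\tau p'|\lesssim|\tau|^{-3}\log|\tau|,\qquad \|z^\perp\|\lesssim|\tau|^{-3},\qquad |z^\perp|_\infty\lesssim|\tau|^{-2}. \label{apr}
\end{equation}
To see the last bound, note that $\rho=r+e_3-(q/\omega)e_1$ obeys
\[
\rho'=(\omega e_3+qD)\times\rho+(\mu q^2e_2-q'e_1)/\omega .
\]
Thus $\omega|\rho|\le\int_{-\infty}^\tau(|\mu|q^2+|q'|)\,ds\lesssim|\tau|^{-2}$.

Equation (\ref{P}) reads $p''-12p/\tau^2=f$, with $f=6p^2/A+g$. The homogeneous solutions are $\tau^{-3}$ and $\tau^4$. Hence on $\tau\le-R$ the pulse is a fixed point of the map
\begin{equation}
\begin{aligned}
\hat p&=\frac{c_R}{\tau^3}+\frac{\tau^4}7\int_{-\infty}^\tau\frac{f}{s^{3}}\,ds-\frac1{7\tau^3}\int_{-R}^\tau s^4f\,ds,\\
\hat z^\perp&=\int_0^\infty e^{s\mathcal A}\big(0,N^\perp(\tau-s)\big)\,ds,
\end{aligned} \label{map}
\end{equation}
for some constant $c_R$. Evaluation at $\tau=-R$ gives $|c_R|\lesssim\log R$. We keep this constant fixed.

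\emph{The complex tail.} Consider (\ref{map}) either on the half-line $\tau\le-R$, or on functions holomorphic in the sector $\Sigma$: $|\arg(-\tau-R)|\le\pi/4$. In $\Sigma$ the infinite integrals run along horizontal rays and the finite one along a segment. In both cases we work in the set
\begin{equation}
|p|+|\tau p'|\le|\tau|^{-5/2},\qquad \|z^\perp\|\le|\tau|^{-11/4},\qquad |z^\perp|_\infty\le|\tau|^{-7/4}. \label{ball}
\end{equation}
It is complete for the distance
\[
\varrho=\sup_\tau\left[|\tau|^{5/2}(|\delta p|+|\tau\,\delta p'|)+|\tau|^{11/4}\|\delta z^\perp\|\right].
\]
On this set $\|z\|\lesssim|\tau|^{-2}$, $\|\tilde z\|\lesssim|\tau|^{-11/4}$ and $|z|_\infty\lesssim|\tau|^{-7/4}$. We apply (\ref{Nest}) and (\ref{gest}), bounding $\omega|z|^2$ separately for the slow part and for $z^\perp$. This gives
\begin{gather*}
\|N\|\lesssim|\tau|^{-4},\qquad \omega|N^\perp|\lesssim|\tau|^{-7/2},\qquad |f|\lesssim|\tau|^{-19/4},\\
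\|\delta N\|\lesssim\varrho|\tau|^{-17/4},\qquad |\delta f|\lesssim\varrho|\tau|^{-19/4}.
\end{gather*}
Consequently $|\hat p|+|\tau\hat p'|\lesssim|\tau|^{-11/4}$ and $\|\hat z^\perp\|\lesssim|\tau|^{-3}$, and the distance between two images is $\lesssim R^{-1/4}\varrho$.

It remains to recover the third bound in (\ref{ball}). Write $\hat z^\perp=(\hat X,\hat Y)$ and $\hat q=\av{\hat X}/\beta$. Along horizontal lines,
\[
(\hat X\pm i\hat Y)'=\pm i\omega(\hat X\pm i\hat Y)\mp i(\hat q-N^\perp).
\]
Both $\hat q$ and $\hat q'=-\av{\omega\hat Y}/\beta$ are $O(|\tau|^{-3})$. Integrating from $-\infty$, by parts in the term $\hat q$, we get $|\hat z^\perp|_\infty\lesssim|\tau|^{-2}$.

For large $R$ the map is therefore a contraction of (\ref{ball}) into itself, on the half-line and in the sector. By (\ref{apr}) the pulse is the fixed point on the half-line. So is the restriction of the holomorphic fixed point, and the two coincide. Thus $q$ extends holomorphically to $\Sigma$, with $|q|\lesssim|\tau|^{-2}$.

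Now solve (\ref{ric}) in $\Sigma$, with $R$ increased if necessary, along the rays $s=\tau-te^{i\pi/8}$, $t\ge0$. For $|\arg\omega|<\pi/8$ the exponential has modulus at most one, and we again have a contraction on $|w|\le1$. Its fixed point is holomorphic in $\tau$ and $\omega$. For real $\tau$ and $\omega>0$ it solves the Riccati equation and vanishes at $-\infty$, so it is the response of the molecule.

Hence $r(0,\omega)$ is real analytic for $\omega>0$, and so is $\tilde r(0,\omega)$. If $K$ has a finite accumulation point, (\ref{match}) extends from $K$ to all $\omega>0$. This contradicts the Lemma, since $\mu q<0$. Together with section 4 we have obtained our main result.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\mu\ne0$, and let the support $K$ of the line have a finite accumulation point. Then there is no steady pulse with $\beta\ne\av{1/\omega}$. If in addition $K$ stays away from zero or contains an interval $(0,\omega_1)$, there is no steady pulse at all.}
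\medskip

The last assertion covers every line with finite mean whose support is a finite union of intervals of positive length. Examples are a Gaussian restricted to $\omega>0$ and an arbitrarily narrow rectangular line.

\section{Absorption of the sharp line pulses}

Let $q$ be one of the pulses (\ref{cm}), and let $r^0=r(\tau,1)$ be given by (\ref{cmr}). We compute the excitation left at a frequency $\omega$ close to 1, by an argument of Melnikov type.

Complete $r(\tau,\omega)$ to an orthonormal frame of solutions $\mathrm{Re}\,v$, $\mathrm{Im}\,v$, $r$ of (\ref{bloch}), continuous in $\omega$. Then $|v_3|^2=1-r_3^2$ and
\[
(v\cdot r^0)'=(\omega-1)(e_3\times v)\cdot r^0 .
\]
The last scalar product is bounded by the integrable function $\sqrt2|r^0_+|$, and it equals $\pm iv_3$ at $\omega=1$. Moreover $v\cdot r^0\to0$ at $-\infty$, and $|v\cdot r^0|^2\to U(2-U)$ at $+\infty$. Dominated convergence gives
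\begin{equation}
U(+\infty,\omega)=\left(\tfrac12|\mathcal M|^2+o(1)\right)(\omega-1)^2,\qquad \mathcal M=\int v_3(\tau,1)\,d\tau . \label{Uinf}
\end{equation}

At $\omega=1$, with a suitable orientation of the frame,
\[
v=v_3\,\frac{e_3-r_3r+i\,r\times e_3}{1-r_3^2}
\]
for large negative $\tau$. From $v_3'=-qv_2$, (\ref{bloch}) and (\ref{cmr}) we find
\[
\frac{v_3'}{v_3}-\frac{r_+'}{r_+}=\frac{iqr_1}{U}-i(1+\mu q)=i .
\]
So $v_3=e^{i\tau}r_+$ up to a constant phase, and this holds for all $\tau$ by analyticity. Since $r_+=\beta(q+\mu q^2/2-iq')$, integration by parts leaves
\[
\mathcal M=\frac{\beta\mu}2\int q^2e^{i\tau}\,d\tau .
\]

Define $0<\alpha<\pi$ by $\cos\alpha=\mu/\sqrt{\mu^2+\kappa^2k^2}$. The function $q_k$ has period $2\pi i/k$ and poles at $k\tau=i(\pi\mp\alpha)$. The residues there are $\mp2i/\kappa$, and the constant Laurent term is $-\mu/\kappa^2$. The residue theorem, applied to one period strip and to the rational function $q_0$, gives
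\begin{equation}
\mathcal M_k=\frac{4\pi\mu\left[\kappa\cosh(\alpha/k)-\mu\sinh(\alpha/k)\right]}{\kappa^3(1+k^2)\sinh(\pi/k)},\qquad
\mathcal M_0=\frac{4\pi\mu(\kappa+|\mu|)}{\kappa^3}\,e^{-\kappa/|\mu|}. \label{M}
\end{equation}
These numbers never vanish, because $0<|\mu|<\kappa$.

\medskip\noindent
\textbf{Theorem 3.} \emph{As the support of the line shrinks to $\omega=1$, the pulse $q_k$, $k\ge0$, loses the energy
\[
W=\left(\tfrac12\mathcal M_k^2+o(1)\right)\av{(\omega-1)^2}
\]
per unit length, where $\mathcal M_k\ne0$ is given by (\ref{M}).}

\section{Steady state solutions for a doublet}

Theorem 2 needs some hypothesis on $K$ beyond the presence of two frequencies. We show that the excitation (\ref{Uinf}) left by one hump can be removed by a second hump. This is the mechanism of multiple homoclinic orbits to a saddle-center \cite{MHO}. Multi-humped pulses were found numerically for another doubly resonant medium in \cite{FGMR}.

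Give equal weights to $\omega=1\pm\Delta$. Fix $0<k_1<k_2$, and put $\beta=\av{\omega/(\omega^2+k^2)}$ for $k_1\le k\le k_2$. All estimates below are uniform in $k$.

Equations (\ref{bloch}) and (\ref{steady}) form an autonomous system for two unit vectors $r^\pm$. The ground state has the eigenvalues $\pm k$ and an imaginary pair. Its unstable manifold is therefore a curve that depends smoothly on $k$ and $\Delta$. We follow the branch which at $\Delta=0$ is $q=q_k$, $r^\pm=r^0$. Relations (\ref{energy}) hold on it, and $q>0$.

For $\bar r=(r^++r^-)/2$ and $h=(r^+-r^-)/2$ we have
\begin{equation}
h'=(e_3+qD)\times h+\Delta\,e_3\times\bar r,\qquad \beta q'=-\bar r_2-\Delta h_2 . \label{h}
\end{equation}
By (\ref{energy}), $|\bar r+e_3|+|h|\le Cq$ and $U^\pm\le Cq^2$. Differentiating $\beta q'=-\av{\omega r_2}$ gives
\begin{equation}
q''=\left(k^2+O(q+\Delta)\right)q . \label{conv}
\end{equation}

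On each half-line $\tau\le L$, as $\Delta\to0$, we have $q\to q_k$ in $C^1$ and $h/\Delta\to h^0$, where
\[
(h^0)'=(e_3+q_kD)\times h^0+e_3\times r^0,\qquad h^0(-\infty)=0 .
\]
Here $h^0\cdot r^0=0$ and $(v\cdot h^0)'=\pm iv_3$. Hence $|h^0|\to|\mathcal M_k|$ and $h_3^0\to0$ as $\tau\to+\infty$. Since $(e^{-i\tau}h^0_+)'=O(q_k)$, the function $e^{-i\tau}h^0_+$ has a limit $b(k)$. It is continuous in $k$, and $|b(k)|=|\mathcal M_k|>0$.

Choose $L$ large, so that $\delta=\max_kq_k(L)$ is small, and then take $\Delta$ small. Let $\tau_*\le\infty$ be the first zero of $q'$ after $L$. On $[L,\tau_*)$ the field decreases, and (\ref{conv}) gives $\int_L^{\tau_*}q\,d\tau\le C|q'(L)|\le C\delta$. By (\ref{h}) we get first $|h|\le C\Delta$, and then $(e^{-i\tau}h_+)'=O(\Delta q)$. Thus
\begin{equation}
\left|e^{-i\tau}h_+-\Delta\,b(k)\right|\le\tfrac12\Delta|b(k)|,\qquad L\le\tau<\tau_* . \label{phase}
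\end{equation}
It follows that $q\ge c\Delta$ and $q''\ge c\Delta$ on this interval. So $\tau_*$ is finite and is a nondegenerate minimum of $q$. In particular it depends continuously on $k$.

At $\tau_*$ we have
\[
\bar r_2=-\Delta h_2,\qquad \bar r_1=\beta q+O(q^2),\qquad 2(1+\bar r_3)=\beta q^2(1+O(\Delta)).
\]
The relation $|\bar r|^2+|h|^2=1$ then gives $|h|^2=(\beta-\beta^2+O(q+\Delta))q^2$. Hence $q(\tau_*)$ is of exact order $\Delta$. Comparing the solution of (\ref{conv}) with hyperbolic cosines centered at $\tau_*$, we find, for fixed $L$,
\[
\tau_*(k)=\left(1/k+O(\delta)\right)\log(1/\Delta)+O(1).
\]
For small $\delta$, therefore, $\tau_*(k_1)-\tau_*(k_2)\ge c\log(1/\Delta)$.

By (\ref{phase}), the argument of $h_+(\tau_*)$ stays within $\pi/6$ of $\tau_*+\arg b(k)$. So $h_2(\tau_*)$ vanishes for at least $c\log(1/\Delta)$ values of $k$, with a smaller $c>0$. For these values $\bar r_2(\tau_*)=0$ as well, and thus $r_2^\pm(\tau_*)=0$. By reflection symmetry the orbit is symmetric about $\tau_*$ and returns exponentially to the ground state.

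\medskip\noindent
\textbf{Theorem 4.} \emph{Let $\mu\ne0$ and $0<k_1<k_2$. There is $c>0$ such that, for all small $\Delta>0$, the doublet $\omega=1\pm\Delta$ carries steady pulses for at least $c\log(1/\Delta)$ values of $k$ in $[k_1,k_2]$. Each consists of two humps close to $q_k$, separated by a time of order $\log(1/\Delta)$.}
\medskip

The symmetry noted after (\ref{cmr}) gives the same result for the opposite polarity.

\section{Conclusion}

We have extended the analysis of steady pulses in a Stark medium from a sharp line to a broadened one. Without a permanent dipole moment these pulses survive any broadening. With it, a line filling an interval carries no steady pulse, exponential or algebraic, and it absorbs energy from every exponentially localized pulse. The reason is that transparency on the line would continue analytically to low frequencies, where the Stark shift forbids it.

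For a narrow line the sharp line pulses lose energy at a rate proportional to the squared line width, with the explicit coefficient (\ref{M}). For a narrow doublet two humps can cancel this loss exactly, which gives new steady pulses.

Theorem 2 leaves open the single value $\beta=\av{1/\omega}$ for lines that accumulate at zero without filling an interval there. We have not studied the stability of the doublet pulses, nor whether a pulse in a broadened medium is eventually absorbed completely.

\end{document}
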